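\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof that Social Influence Can Be Maximized\\ in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Influence maximization asks for $k$ seed nodes that trigger the largest expected cascade in a network with $n$ nodes and $m$ edges. Seddighin, and independently Zhang, recently showed that in the independent cascade model it can be approximated within a factor of $1-1/e-\epsilon$ in time $\tilde O_\epsilon(n+m)$, for every $k$. The first algorithm resamples a residual problem in many phases. The second reserves random seeds and runs a separate phase to estimate the number of samples it needs.

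We give a short, self-contained proof that uses none of these steps. It suffices to run the algorithm of Borgs, Brautbar, Chayes, and Lucier with every search cut off after about $(n+m)/(\epsilon k)$ steps. The analysis compares the greedy solution with one fractional solution and applies one tail bound. The runtime is $O((n+m)\epsilon^{-3}\log(n/\delta))$ in the worst case, where $\delta$ is the failure probability.
\end{abstract}

\section*{Closest Work and Use of AI}

The theorem reproved here is due to Seddighin~\cite{seddighin} and, independently, Zhang~\cite{zhang}. Both use capped traversals, and the node weights and the runtime bound below appear in~\cite{zhang}, where the bound holds in expectation. Capping the sampled sets and sampling up to a fixed total size is the idea of the streaming sketch of Bateni, Esfandiari, and Mirrokni~\cite{bem}. Our algorithm is a weighted form of that sketch, applied to the samples of Borgs et al.~\cite{borgs}. The contribution of this paper is this application and its short analysis. The proofs and the text were produced by an AI system (Claude).

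\section{Introduction}

A product, an opinion, or a piece of news can reach a large population from a few early adopters, each of whom passes it on to some of their contacts. Kempe, Kleinberg, and Tardos~\cite{kkt} formulated the choice of $k$ such adopters as an optimization problem on a graph with $n$ nodes and $m$ edges. They showed that a greedy algorithm approximates it within a factor of $1-1/e-\epsilon$ in polynomial time. No constant better than $1-1/e$ is achievable unless $\mathsf{P}=\mathsf{NP}$~\cite{feige,kkt}, so later work has concentrated on the runtime.

Borgs et al.~\cite{borgs} reduced the runtime to $O((n+m)k\epsilon^{-2}\log n)$. Their algorithm samples \emph{reverse reachable sets} until a time budget is exhausted, and then greedily picks $k$ nodes to intersect as many samples as possible. Refinements such as TIM~\cite{tim} and IMM~\cite{imm} kept the factor $k$. So did the algorithm of Guo et al.~\cite{guo}, which stops a search once it meets a seed chosen earlier.

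Two papers removed this factor in 2026. Seddighin~\cite{seddighin} builds the solution in polylogarithmically many phases. Each phase samples sets that avoid the current solution, which requires guessing a size threshold and validating the guess. The analysis also has to show that marginal gains decay from phase to phase. Zhang~\cite{zhang} commits to $O(\epsilon k)$ random seeds, stops each search when it meets one of them, and bounds the expected cost of a stopped search. An independent preliminary phase, with a second kind of search, decides how many samples to draw. His algorithm takes $O((n+m)\epsilon^{-3}\log(n/\delta))$ expected time with failure probability $\delta$, and a version with a worst-case guarantee costs another logarithmic factor.

In this work, we show that one change to the algorithm of Borgs et al.\ is enough: cut off every search at a fixed cost, and keep the part of the set found so far. This attains Zhang's bound in the worst case, and the complete proof takes about two pages.

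\section{Preliminaries}

\subsection{Influence Maximization and Reverse Reachable Sets}

The input is a directed graph $G=(V,E)$ with $n\ge 2$ nodes and $m$ edges, a probability $p_{u,v}$ for each edge $(u,v)$, and an integer $1\le k\le n$. In the independent cascade model, the nodes of a seed set $C$ start out active, and each node $u$ that becomes active gets one independent chance, of probability $p_{u,v}$, to activate each out-neighbor $v$. Equivalently~\cite{kkt}, each edge $(u,v)$ is \emph{live} independently with probability $p_{u,v}$, and the nodes that end up active are those reachable from $C$ along live edges. Let $\sigma(C)$ be their expected number, and put
\[
F(C)=\frac{\sigma(C)}{n},\qquad \opt=\max_{|C|\le k}F(C).
\]
A set $C$ with $|C|\le k$ is \emph{$\alpha$-approximate} if $F(C)\ge\alpha\cdot\opt$. As usual, an arithmetic operation, the choice of a uniformly random node, and a coin flip with bias $p_{u,v}$ each take constant time.

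Draw the live edges and, independently, a uniformly random root $r\in V$. The \emph{reverse reachable set} $R$ consists of the nodes that reach $r$ along live edges. It meets $C$ exactly when $C$ activates $r$. Averaging over $r$ gives the identity of Borgs et al.~\cite{borgs}:
\begin{equation}\label{eq:rr}
\Pr[R\cap C\neq\emptyset]=F(C)\qquad\text{for every }C\subseteq V.
\end{equation}

For a function $x\colon V\to\mathbb{R}$ and a set $S\subseteq V$, we write $x(S)=\sum_{v\in S}x(v)$. The \emph{weight} of a node is $w(v)=1+\mathrm{indeg}(v)$, which is the cost of processing it in a reverse search. Thus $w(V)=n+m$.

\subsection{Greedy Coverage}

Let $S_1,\dots,S_t$ be non-empty subsets of $V$, with repetitions allowed. A set $C$ \emph{covers} $S_j$ if $C\cap S_j\ne\emptyset$. The \emph{greedy algorithm} starts from $C=\emptyset$ and, $k$ times, adds a node outside $C$ that lies in the largest number of uncovered sets.

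It is well known that this takes time $O(n+\sum_j|S_j|)$. Store with each node the list of sets containing it, and keep the unselected nodes in buckets indexed by their number of uncovered sets. When a set is first covered, move each of its unselected nodes down one bucket. The index of the highest non-empty bucket starts at $t$ or below and never increases, so finding all the maxima takes time $O(k+t)$.

\section{Our Results}

Our algorithm abandons a reverse search as soon as the nodes it has collected have total weight at least $\ell=(n+m)/(\epsilon k)$. The truncated set is passed to the greedy algorithm like any other sample. Two things could go wrong. Truncation may delete the optimal seeds from the samples, and an almost linear budget may buy too few samples for a union bound over all $\binom nk$ solutions.

One vector settles both issues. Take an optimal seed set $O$, and consider the fractional solution
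\[
x(v)=\mathbf{1}[v\in O]+\frac{w(v)}{\ell},
\]
whose size $x(V)$ is at most $(1+\epsilon)k$. It fully covers every truncated sample, so truncation does it no harm. It also gains value at a rate of at least $1/\ell$ per unit of search cost, so a budget of $\ell\tau$ forces its value up to $\tau$ in every execution. Since the greedy algorithm is competitive with fractional solutions, it inherits both properties. The union bound needs $\tau\approx k\epsilon^{-2}\log n$, and the factor $k$ cancels in the product $\ell\tau$.

The term $w/\ell$ is a fractional counterpart of the $O(\epsilon k)$ random choices that appear in the analysis of~\cite{bem} and in the algorithm of~\cite{zhang}. Because it is deterministic and occurs only in the proof, it requires no rounding of $\epsilon k$ and no estimate of the expected cost of a search. Section~\ref{sec:main} carries out the argument and uses no result from~\cite{bem,seddighin,zhang}.

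\begin{theorem}[restatement of Corollary~\ref{cor:final}]
For every $1\le k\le n$ and $0<\epsilon<1$, a $(1-1/e-\epsilon)$-approximate seed set can be found with probability at least $1-n^{-7}$ in worst-case time $O((n+m)\epsilon^{-3}\log n)$.
\end{theorem}

\section{An $\tilde O_\epsilon(n+m)$ Time Solution via Capped Searches}\label{sec:main}

Fix $0<\epsilon\le 1/8$ and $0<\delta<1$, and set
\[
\ell=\frac{n+m}{\epsilon k},\qquad
\tau=\frac{1}{\epsilon^2}\left(k\ln\frac{en}{k}+\ln\frac1\delta\right).
\]
Both numbers are at least $1$. A \emph{capped search} is the following breadth-first search. Start with $S=\emptyset$ and a queue holding a uniformly random root. While the queue is non-empty, move its first node $v$ into $S$. If now $w(S)\ge\ell$, stop. Otherwise, flip the coin of each edge $(u,v)$, and enqueue $u$ if the edge is live and $u$ has not been enqueued before in this search. In either case, the search ends by returning $S$.

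Each coin is flipped at most once, so we may imagine that all coins are flipped in advance. The root and the coins then define a reverse reachable set $R$, and
\begin{equation}\label{eq:cap}
S\subseteq R,\qquad\text{and}\qquad S=R\ \text{ or }\ w(S)\ge\ell.
\end{equation}
The nodes whose incoming edges are scanned have total weight at most $\min\{w(S),\ell\}$, and $S$ contains at most one other node. Hence both $|S|$ and the time of the search are $O(\min\{w(S),\ell\})$. (Enqueued nodes are marked with the index of the search, so marks never need to be cleared.)

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsf{Capped Greedy}}\label{alg:main}
\KwIn{Graph $G$ with edge probabilities, budget $k$, parameters $\epsilon$ and $\delta$}
\KwOut{A set of $k$ nodes}
$\mathcal{M}\gets$ the empty multiset; $q\gets 0$\;
\While{$q<\ell\tau$}{
  $S\gets$ the result of a new, independent capped search\;
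  add $S$ to $\mathcal{M}$; $q\gets q+\min\{w(S),\ell\}$\;
}
\Return{the $k$ nodes chosen by the greedy algorithm on $\mathcal{M}$}\;
\end{algorithm}

The analysis of Algorithm~\ref{alg:main} uses two standard facts, whose proofs we give at the end of the section. The first is the classical greedy bound~\cite{nwf}, taken against a fractional solution (see, e.g., \cite{cqz}).

\begin{lemma}\label{lem:greedy}
Let $x\colon V\to\mathbb{R}_{\ge0}$ satisfy $x(V)\le(1+\epsilon)k$. On any sets $S_1,\dots,S_t$, the greedy algorithm covers at least $(1-1/e-\epsilon)\sum_{j=1}^t\min\{1,x(S_j)\}$ of them.
\end{lemma}

The second is a case of Lundberg's inequality for random walks with negative drift (see, e.g., \cite{ruin}). It holds for all $t$ at once. This matters because the number of samples in Algorithm~\ref{alg:main} depends on the samples themselves, a known pitfall in this area~\cite{chen}.

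\begin{lemma}\label{lem:walk}
Let $(X_1,Y_1),(X_2,Y_2),\dots$ be independent, identically distributed pairs in $[0,1]^2$. Suppose that $0\le\rho\le1$ and $\E[X_1]\le(\rho-2\epsilon)\,\E[Y_1]$. Then for every real $a$,
\[
\Pr\Big[\,\sum_{j=1}^t(X_j-\rho Y_j)\ge a\ \text{ for some }t\ge0\Big]\le e^{-\epsilon a}.
\]
\end{lemma}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} returns a $(1-1/e-4\epsilon)$-approximate seed set with probability at least $1-\delta$. In every execution, its runtime is
\[
O(\ell\tau)=O\left(\frac{n+m}{\epsilon^3}\left(\ln\frac{en}{k}+\frac1k\ln\frac1\delta\right)\right).
\]
\end{theorem}

\begin{proof}
Each iteration increases $q$ by at least $1$ and at most $\ell$, so the loop ends with $q<\ell\tau+\ell\le2\ell\tau$. The searches take time $O(q)$ in total, and the greedy algorithm takes time $O(n+q)$. Since $\ell\tau\ge n+m$, the runtime bound follows.

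For the approximation factor, let $S_1,S_2,\dots$ be an infinite sequence of independent capped searches, of which the algorithm uses the first $t$. Let $R_1,R_2,\dots$ be the corresponding reverse reachable sets. Fix a set $O$ with $|O|\le k$ and $F(O)=\opt$, and define
\[
x(v)=\mathbf{1}[v\in O]+\frac{w(v)}{\ell},\qquad Y_j=\min\{1,x(S_j)\}.
\]
Then $x(V)\le k+(n+m)/\ell=(1+\epsilon)k$. We claim that
\begin{equation}\label{eq:Y}
\E[Y_j]\ge\opt\qquad\text{and}\qquad\sum_{j=1}^tY_j\ge\tau.
\end{equation}
Indeed, suppose that $R_j$ meets $O$, which has probability $\opt$ by~\eqref{eq:rr}. By~\eqref{eq:cap}, either $S_j$ meets $O$ or $w(S_j)\ge\ell$, and in both cases $Y_j=1$. This gives the first inequality. The second holds because $Y_j\ge\min\{w(S_j),\ell\}/\ell$ and the loop ends with $q\ge\ell\tau$.

Let $\rho=1-1/e-2\epsilon$, and note that $\rho-2\epsilon>0$. Call a set $C$ of $k$ nodes \emph{bad} if $F(C)<(\rho-2\epsilon)\opt$. Fix a bad set $C$, and let $X_j$ be the indicator that $C$ covers $S_j$. Since $S_j\subseteq R_j$, equations~\eqref{eq:rr} and~\eqref{eq:Y} give
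\[
\E[X_j]\le F(C)\le(\rho-2\epsilon)\,\E[Y_j],
\]
so Lemma~\ref{lem:walk} applies to the pairs $(X_j,Y_j)$. In any execution that returns $C$, Lemma~\ref{lem:greedy} gives $\sum_{j\le t}X_j\ge(\rho+\epsilon)\sum_{j\le t}Y_j$, and therefore
\[
\sum_{j=1}^t(X_j-\rho Y_j)\ \ge\ \epsilon\sum_{j=1}^tY_j\ \ge\ \epsilon\tau .
\]
By Lemma~\ref{lem:walk}, the algorithm returns $C$ with probability at most $e^{-\epsilon^2\tau}=\delta\,(en/k)^{-k}$. There are at most $\binom nk\le(en/k)^k$ bad sets, so it returns a bad set with probability at most $\delta$.
\end{proof}

Running Algorithm~\ref{alg:main} with error parameter $\epsilon/8$ and $\delta=n^{-7}$ yields the main theorem of~\cite{seddighin}.

\begin{corollary}[of Theorem~\ref{thm:main}]\label{cor:final}
For every $1\le k\le n$ and $0<\epsilon<1$, a $(1-1/e-\epsilon)$-approximate seed set can be found with probability at least $1-n^{-7}$ in worst-case time $O((n+m)\epsilon^{-3}\log n)$.
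\end{corollary}

The proof uses the diffusion model only through~\eqref{eq:rr}, \eqref{eq:cap}, and the cost of a search. Like the result of~\cite{zhang}, it therefore extends to the triggering models of~\cite{kkt}, in which each node independently draws its set of live incoming edges from some distribution. If this set can be drawn and listed in time $O(w(v))$ for known weights $w(v)\ge1$, then Theorem~\ref{thm:main} holds with $w(V)$ in place of $n+m$.

\subsection{Proof of Lemma~\ref{lem:greedy}}

\begin{proof}
Let $K=(1+\epsilon)k$ and $\Phi=\sum_{j}\min\{1,x(S_j)\}$, and let $h_i$ be the number of sets covered after $i$ greedy steps. At that moment, for $i<k$, every node lies in at most $h_{i+1}-h_i$ uncovered sets. Hence
\[
\Phi\ \le\ h_i+\sum_{j:\ S_j\text{ uncovered}}x(S_j)\ \le\ h_i+K(h_{i+1}-h_i),
\]
which rearranges to $\Phi-h_{i+1}\le(1-1/K)(\Phi-h_i)$. Since $h_0=0$ and $K\ge1$, we obtain
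\[
\Phi-h_k\le(1-1/K)^k\,\Phi\le e^{-1/(1+\epsilon)}\,\Phi\le e^{\epsilon-1}\,\Phi\le(1/e+\epsilon)\,\Phi.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walk}}

\begin{proof}
Let $Z=X_1-\rho Y_1\in[-1,1]$. By assumption, $\E[Z]\le-2\epsilon\,\E[Y_1]$ and $\E[X_1]\le\E[Y_1]$. Also $Z^2\le X_1^2+Y_1^2\le X_1+Y_1$, so $\E[Z^2]\le2\,\E[Y_1]$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we get
\[
\E[e^{\epsilon Z}]\le1+\epsilon\,\E[Z]+\epsilon^2\,\E[Z^2]\le1.
\]
Let $P_N(a)$ be the probability that $\sum_{j\le t}(X_j-\rho Y_j)\ge a$ for some $0\le t\le N$. We show by induction on $N$ that $P_N(a)\le e^{-\epsilon a}$ for all real $a$. This is trivial if $a\le0$ or $N=0$. Otherwise, conditioning on the first step gives
\[
P_N(a)=\E[P_{N-1}(a-Z)]\le e^{-\epsilon a}\,\E[e^{\epsilon Z}]\le e^{-\epsilon a}.
\]
Letting $N\to\infty$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{seddighin}
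S.~Seddighin.
Maximizing social influence in almost linear time.
arXiv:2609.36236, 2026.

\bibitem{zhang}
Z.~Zhang.
Budget-independent influence maximization in nearly linear time.
arXiv:2609.23604, 2026.

\bibitem{bem}
M.~Bateni, H.~Esfandiari, and V.~Mirrokni.
Almost optimal streaming algorithms for coverage problems.
In \emph{SPAA}, 2017. arXiv:1610.08096.

\bibitem{borgs}
C.~Borgs, M.~Brautbar, J.~Chayes, and B.~Lucier.
Maximizing social influence in nearly optimal time.
In \emph{SODA}, 2014. Corrected version: arXiv:1212.0884.

\bibitem{kkt}
D.~Kempe, J.~Kleinberg, and \'E.~Tardos.
Maximizing the spread of influence through a social network.
In \emph{KDD}, 2003.

\bibitem{feige}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{tim}
Y.~Tang, X.~Xiao, and Y.~Shi.
Influence maximization: Near-optimal time complexity meets practical efficiency.
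In \emph{SIGMOD}, 2014.

\bibitem{imm}
Y.~Tang, Y.~Shi, and X.~Xiao.
Influence maximization in near-linear time: A martingale approach.
In \emph{SIGMOD}, 2015.

\bibitem{guo}
Q.~Guo, S.~Wang, Z.~Wei, and M.~Chen.
Influence maximization revisited: Efficient reverse reachable set generation with bound tightened.
In \emph{SIGMOD}, 2020.

\bibitem{nwf}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions---I.
\emph{Mathematical Programming}, 14:265--294, 1978.

\bibitem{cqz}
C.~Chekuri, K.~Quanrud, and Z.~Zhang.
On approximating partial set cover and generalizations.
arXiv:1907.04413, 2019.

\bibitem{ruin}
S.~Asmussen and H.~Albrecher.
\emph{Ruin Probabilities}. Second edition, World Scientific, 2010.

\bibitem{chen}
W.~Chen.
An issue in the martingale analysis of the influence maximization algorithm IMM.
arXiv:1808.09363, 2018.

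\end{thebibliography}

\end{document}
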